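# Removable singularities for the fractional Laplacian with absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the removable compact sets for $(-\Delta)^{\alpha/2}u+|u|^{p-1}u=0$, with no sign or growth assumption on $u$. The expected answer, zero Bessel capacity, is wrong: there are nonremovable sets of zero capacity and Hausdorff dimension zero. A compact set is removable exactly when it is a countable union of null sets of a new capacity. We deduce a sharp criterion that couples Hausdorff and packing dimension, and we show that Bessel capacity does give the right answer below an explicit Assouad dimension. We also disprove, in every smooth bounded domain, the removability conjecture of Boukarabila and Véron.

## 1. Introduction

Let $0<\alpha<2$, $p>1$ and $p'=p/(p-1)$. On $\mathbb R^n$ write
$$L\varphi(x)=(-\Delta)^{\alpha/2}\varphi(x)=\mathrm{p.v.}\!\int(\varphi(x)-\varphi(y))J(x-y)\,dy,\qquad J(z)=c_{n,\alpha}|z|^{-n-\alpha},$$
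and put $w(x)=(1+|x|^2)^{-(n+\alpha)/2}$. A *solution* in an open set $\Omega$ is a function $u\in L^1(\mathbb R^n,w\,dx)\cap L^p_{loc}(\Omega)$ such that
$$Lu+|u|^{p-1}u=0\quad\text{in }\mathcal D'(\Omega).\tag{1.1}$$
A compact set $K$ is *removable* if, for every open $\Omega\supset K$, every solution in $\Omega\setminus K$ is a solution in $\Omega$. Set
$$a=\frac{\alpha}{p-1},\qquad \theta=n-\alpha p',\qquad \beta=n-a=\theta+\alpha .$$
If $\theta<0$, points have positive capacity and carry singular solutions (see [CV1]). **We therefore assume $\theta\ge0$** throughout, except in Theorem 5.

### Previous results

For the Laplacian, Brezis and Véron [BrV] proved that points are removable when $p\ge n/(n-2)$. Baras and Pierre [BP] proved that $K$ is removable if and only if its Bessel capacity $C_{2,p'}(K)$ vanishes.

For $\alpha<2$, Chen and Véron [CV1] showed that a positive measure is an admissible right-hand side exactly when it does not charge sets of zero $C_{\alpha,p'}$-capacity. Zero capacity is therefore necessary for removability. In [CV2, Theorem G] they proved that, when $\theta\ge0$, a point is removable for nonnegative solutions with zero exterior data. Chen, Felmer and Quaas [CFQ] constructed solutions that blow up on hypersurfaces, which have positive capacity. For the opposite sign of the nonlinearity, Ao, González, Hyder and Wei [AGHW] showed that nonnegative solutions extend across sets of Assouad dimension less than $\theta$. I know of no earlier characterization of the removable sets for (1.1).

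Boukarabila and Véron [BoV] studied the boundary problem
$$-\Delta u+\varepsilon u=0\ \text{ in }D\subset\mathbb R^N,\qquad \partial_{\mathbf n}u+|u|^{p-1}u=0\ \text{ on }\partial D\setminus K,\qquad\varepsilon\in\{0,1\}.\tag{1.2}$$
Its half-space model is (1.1) with $\alpha=1$ and $n=N-1$. For $\varepsilon=1$ they showed that a nontrivial nonnegative solution in $C^1(\overline D\setminus K)$ exists when $C_{1,p'}(K)>0$. They conjectured that none exists when $C_{1,p'}(K)=0$, and noted that this was open even for a point.

### New results

Let $A=1+L$. For measurable $\phi:\mathbb R^n\to[0,1]$ define
$$\mathcal E(\phi)=\inf\Big\{\int f^{p'}\phi^{1-p'}dx:\ 0\le f\in L^1_{loc},\ A(1-\phi)\le f\text{ in }\mathcal D'(\mathbb R^n)\Big\},$$
where the integrand is $0$ wherever $f=0$. Call $\phi$ *admissible for $K$* if $\sup_{x\in K}J*\phi(x)<\infty$, and put
$$\gamma(K)=\inf\{\mathcal E(\phi):\phi\text{ admissible for }K\}\in[0,\infty].$$
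Without the weight $\phi^{1-p'}$, this would be comparable to $C_{\alpha,p'}(K)$.

**Theorem 1.** *For a compact set $K\subset\mathbb R^n$ the following are equivalent.*

1. *$K$ is removable.*
2. *Every nonnegative solution in $\mathbb R^n\setminus K$ is a solution in $\mathbb R^n$.*
3. *$K$ is a countable union of compact sets $K^j$ with $\gamma(K^j)=0$.*

The next results describe this condition geometrically. We write $\dim_H$, $\dim_P$ and $\dim_A$ for Hausdorff, packing and Assouad dimension. For $\theta>0$ and $0\le P<\beta$ let
$$H(P)=n\Big(1+\frac{\alpha\,(n-P)}{\theta\,(\beta-P)}\Big)^{-1}.$$
This function is decreasing, with $H(\theta)=\theta$ and $H(\beta-)=0$.

**Theorem 2.**

(a) *A removable set has zero $C_{\alpha,p'}$-capacity and zero $\beta$-dimensional packing measure.*

(b) *Let $\theta>0$. If $\dim_PK<\beta$ and $\dim_HK<H(\dim_PK)$, then $K$ is removable.*

(c) *Let $\theta>0$. For every $P\in(\theta,\beta)$ there is a nonremovable compact set with $\dim_PK=P$ and $\dim_HK=H(P)$.*

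Thus (b) is sharp. Applied to sets of Hausdorff dimension zero, (b) shows that the exponent $\beta$ in (a) is sharp as well.

**Corollary 3.** *The generic compact set, in the sense of Baire category, has Hausdorff dimension zero and zero $C_{\alpha,p'}$-capacity, and is not removable. The removable sets do not form a Borel family in the Hausdorff metric. In particular, they are not the null sets of any outer regular capacity.*

So the countable union in Theorem 1 cannot be avoided by choosing a better outer regular capacity. The Baras–Pierre criterion does survive for sets that are uniformly thin.

**Theorem 4.** *Suppose $\dim_AK<\beta$. Then every solution in $\mathbb R^n\setminus K$ satisfies $|u(x)|\le C\operatorname{dist}(x,K)^{-a}$, with $C$ independent of $u$. Moreover, $K$ is removable if and only if $C_{\alpha,p'}(K)=0$.*

**Theorem 5.** *Let $D\subset\mathbb R^N$, $N\ge2$, be a smooth bounded domain with $0\in\partial D$, and let $p>N/(N-1)$. Then (1.2) with $K=\{0\}$ has a solution $u\in C^1(\overline D\setminus\{0\})$ that dominates the Poisson kernel with pole at $0$.*

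Points have zero capacity when $N\ge3$ and $p\ge (N-1)/(N-2)$, so the conjecture of [BoV] is false. Theorem 5 also shows that the hypothesis $u=O(|x|^{-1/(p-1)})$ in [BoV, Theorem C] cannot be dropped.

The boundary trace of this counterexample has an atom. One might try to repair the conjecture by allowing only Poisson integrals of functions. For the half-space model, Theorem 1 answers the repaired question, and by Corollary 3 the repaired conjecture is false too. We do not treat the repaired question on curved boundaries.

The mechanism is nonlocal. Mass of $u$ near $K$ acts on the complement of $K$ as a source, through the kernel $J$. A very small mass spread over a fine net produces a large solution, and that small mass can in turn be produced by a smaller one on a finer net.

The use of duality and of the test functions $(1-\eta)^{2p'}$ goes back to Baras and Pierre. The category argument is modelled on the theory of sets of uniqueness. Countable unions of thin closed sets also appear, for a different semilinear problem, in [IN].

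## 2. Preliminaries

Differential inequalities are distributional and include the local integrability of their terms. We write $v_\delta$ for the standard mollification of $v$ at radius $\delta$, and $K_\delta$ for the closed $\delta$-neighbourhood of $K$. The operator $A^{-1}$ is convolution with a probability density $G$. The Riesz potential is $I=L^{-1}$; note that $\alpha<n$.

Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. A *cutoff of $K$* is a function $\eta\in C_c^\infty$ with $0\le\eta\le1$ and $\eta=1$ near $K$. A *$\delta$-cutoff* in addition equals $1$ on $K_{2\delta}$, is supported in $K_{4\delta}$, and satisfies $|D^j\eta|\le C\delta^{-j}$ for $j\le2$.

We use four standard facts.

* **Kato's inequality.** If $v\in L^1(w)$ and $Lv\le h\in L^1_{loc}(\Omega)$ in $\Omega$, then $Lv_+\le 1_{\{v>0\}}h$ in $\Omega$. This follows from $L\Phi(v_\delta)\le\Phi'(v_\delta)Lv_\delta$ for smooth convex approximations $\Phi$ of $t_+$.
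* **Interior compactness** [RS, §2]. If $v_j$ is bounded in $L^1(w)$, and $v_j$ and $Lv_j$ are bounded in $L^\infty_{loc}(\Omega)$, then a subsequence converges locally uniformly in $\Omega$.
* **Small cutoffs** [AH, §3.3]. If $C_{\alpha,p'}(K)=0$, there are cutoffs of $K$ tending to $0$ in the Bessel potential space $H^{\alpha,p'}$. The norm of this space is equivalent to $\|A\eta\|_{p'}$.
* **Minimax** [Fan]. Let $X$ be compact and convex and let $Y$ be convex. If $\mathcal F:X\times Y\to\mathbb R$ is continuous and affine in the first variable and concave in the second, then $\min_X\sup_Y\mathcal F=\sup_Y\min_X\mathcal F$.

Define
$$\mathcal S(K)=\{u\in L^1(\mathbb R^n):\ u\ge0,\ Au+u^p\le0\text{ off }K\}.$$
Suppose, more generally, that $0\le u\in L^1$ and $Au+u^p\le h$ off $K$, where $h\ge0$. Let $\eta$ be a cutoff of $K$. Testing with $\chi(\cdot/R)-\eta$ and letting $R\to\infty$ gives
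$$\int u+\int(1-\eta)u^p\le\int uA\eta+\int(1-\eta)h.\tag{2.1}$$
In particular $\mathcal S(\emptyset)=\{0\}$.

**Lemma 2.1 (localization).** *Let $0\le u\in L^1(w)$ satisfy $Lu+u^p\le b$ in $\Omega\setminus K$, where $b\ge0$ is a constant. Let $B\Subset\Omega$ be an open ball. There is $W\in C^\infty(B)$, depending only on $B$ and on upper bounds for $b$ and $\|u\|_{L^1(w)}$, such that*
$$2^{-1/(p-1)}(u-W)_+1_B\in\mathcal S(K\cap\overline B).$$
*In particular, $u\le W$ in $B$ if $\mathcal S(K\cap\overline B)=\{0\}$.*

*Proof.* Take $B=B_r$. Put $d(x)=r-|x|$ and $W=\Lambda(r^2-|x|^2)^{-(n+\alpha)/(p-1)}$, with $\Lambda$ so large that $W\geq1$. Let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,0]$ and $0\le\Phi'\le1$. Then $v=\Phi(u_\delta-W)1_B$ belongs to $C_c^\infty(B)$. For small $\delta$, Jensen's inequality gives $Lu_\delta+u_\delta^p\le b$ in $B\setminus K_\delta$.

Where $v=0$ we have $Av\le0$. Let $x\in B\setminus K_\delta$ satisfy $v(x)>0$, and put $\tau=\Phi'(u_\delta-W)(x)$. At $x$ we have $u_\delta>W$ and $v\le\tau u_\delta$. Split $L=L'+L''$, where $L'$ integrates over $|y-x|<d(x)/2$. Then, at $x$,
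$$L'v\le\tau(L'u_\delta-L'W),\qquad |L'W|\le Cd^{-\alpha}W,\qquad L''v\le Cd^{-\alpha}v,$$
$$L'u_\delta=Lu_\delta-L''u_\delta\le b-u_\delta^p+Cd^{-n-\alpha}.$$
The constants do not depend on $\Lambda$, and $u_\delta^{p-1}>W^{p-1}\ge c\Lambda^{p-1}d^{-n-\alpha}$. So for large $\Lambda$,
$$Av\le\tau\,(-u_\delta^p+Cd^{-n-\alpha}u_\delta)\le-\tfrac12\tau u_\delta^p\le-\tfrac12v^p.$$
Thus $Av+\frac12v^p\le0$ off $K_\delta\cap\overline B$. Let $\delta\to0$ and then $\Phi(t)\to t_+$, using Fatou's lemma. ∎

## 3. The capacity $\gamma$

**Lemma 3.1.** *With $c_p=(p-1)p^{-p'}$,*
$$c_p\,\mathcal E(\phi)=\sup_{0\le v\in C_c^\infty}\int\big[v-\phi\,(Av+v^p)\big].\tag{3.1}$$

*Proof.* Put $T(v)=\int(1-\phi)Av=\int v-\int\phi Av$. If $A(1-\phi)\le f$, then $T(v)\le\int fv$. Young's inequality $fv-\phi v^p\le c_pf^{p'}\phi^{1-p'}$ now gives "$\ge$".

Conversely, suppose the supremum equals $c_pE<\infty$. Replacing $v$ by $tv$ and optimizing in $t$ gives $T(v)\le E^{1/p'}\|v\|_{L^p(\phi\,dx)}$ for all $v\ge0$. Apply minimax to $T(v)-\int gv\phi$, with $g$ in the weakly compact ball of radius $E^{1/p'}$ in $L^{p'}(\phi\,dx)$. We obtain one $g$ in this ball with $T(v)\le\int gv\phi$ for all $v\ge0$. The function $f=g_+\phi$ shows that $\mathcal E(\phi)\le E$. ∎

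**Lemma 3.2.** *Let $\phi$ be admissible for $K$, with $\mathcal E(\phi)<\infty$. Then $\phi^{1-p'}\in L^1_{loc}$ and $C_{\alpha,p'}(K)\le C\mathcal E(\phi)$. Moreover $|K|=0$, and $K$ has zero $\beta$-dimensional packing measure.*

*Proof.* Take $f$ as in the definition of $\mathcal E$, with $e=\int f^{p'}\phi^{1-p'}<\infty$. Then
$$\|f\|_{p'}^{p'}\le e,\qquad 0\le1-\phi\le G*f.\tag{3.2}$$
Admissibility gives
$$\int_{B(x,r)}\phi\le C_\phi r^{n+\alpha}\qquad(x\in K).\tag{3.3}$$
Hence $2G*f_\delta\ge1$ on $K$ for small $\delta$, which proves the capacity bound.

By (3.2), $\phi_\delta\to1$ at infinity. Averaging (3.1) over translates gives $\mathcal E(\phi_\delta)\le\mathcal E(\phi)$. Let $\Phi$ be smooth and nonincreasing on $[0,1]$, with $0\le\Phi(t)\le(4t)^{1-p'}$ and $\Phi=0$ on $[\frac12,1]$. Then $v=\Phi(\phi_\delta)\in C_c^\infty$, and
$$\int\phi_\delta Lv=\tfrac12\iint(\phi_\delta(x)-\phi_\delta(y))(v(x)-v(y))J(x-y)\,dx\,dy\le0.$$
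So (3.1) gives $c_p\mathcal E(\phi)\ge\int v(1-\phi_\delta-\phi_\delta v^{p-1})\ge\frac14\int v$. Let $\delta\to0$, and then let $\Phi$ increase to its upper bound. We get $\int_{\{\phi<1/2\}}\phi^{1-p'}<\infty$.

In particular $\phi>0$ a.e. Since $\phi=0$ a.e. on $K$ by (3.3), we have $|K|=0$. Finally, (3.3) and Hölder's inequality give $\int_{B(x,r)}\phi^{1-p'}\ge c_\phi r^\beta$ for $x\in K$. For disjoint balls centred on $K$ with radii $r_i\le\delta$, it follows that $\sum r_i^\beta\le C_\phi\int_{K_\delta}\phi^{1-p'}$. This tends to $0$ with $\delta$. ∎

The next lemma replaces the Keller–Osserman estimate.

**Lemma 3.3.** *Suppose $J*\phi\le M$ on $K$ and $\mathcal E(\phi)<\infty$. Let $\nu\ge0$ be a finite measure on $K$. If $0\le u\in L^1$ and $Au+u^p\le J*\nu$ off $K$, then*
$$\int u+\int\phi u^p\le C\big(\mathcal E(\phi)+M\|\nu\|\big),\qquad C=C(n,\alpha,p).$$
*In particular, $\gamma(K)=0$ implies $\mathcal S(K)=\{0\}$.*

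*Proof.* Let $\zeta$ be a $\delta$-cutoff of $K$, and put $v=(1-\zeta)u_\delta$. Off $K_{2\delta}$ we have $Au_\delta+u_\delta^p\le CJ*\nu$. Therefore
$$Av+v^p\le CJ*\nu+\mathcal R,\qquad \mathcal R(x)=\mathrm{p.v.}\!\int(\zeta(y)-\zeta(x))u_\delta(y)J(x-y)\,dy.$$
We claim that
$$\mathcal R(x)\le C\int_{K_{7\delta}}\frac{u(z)\,dz}{(\delta+|x-z|)^{n+\alpha}}.$$
For the part $|y-x|\ge\delta$, it suffices to drop the negative term. The part $|y-x|<\delta$ vanishes unless $x\in K_{5\delta}$. In that case Taylor's formula bounds it by $C\delta^{-n-\alpha}\int_{B(x,2\delta)}u$. This proves the claim.

If $z\in K_{7\delta}$ and $z'$ is a nearest point of $K$, then $|x-z'|\le7(\delta+|x-z|)$. Hence $\int\phi\mathcal R\le CM\int_{K_{7\delta}}u$. This tends to $0$ because $|K|=0$.

The function $v$ is smooth and lies in $W^{2,1}\cap L^\infty$. After a cutoff at infinity we may therefore insert $v/2$ in (3.1). This gives
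$$\tfrac12\int v+(\tfrac12-2^{-p})\int\phi v^p\le c_p\mathcal E(\phi)+\tfrac12\int\phi(Av+v^p)\le c_p\mathcal E(\phi)+CM\|\nu\|+o(1).$$
Let $\delta\to0$ and apply Fatou's lemma. ∎

Fix $\sigma$ with $\alpha<\sigma<\min\{2,n(p-1)\}$; this is possible because $\beta>0$. Fix $\psi:\mathbb R^n\to[0,1]$, smooth and positive off $0$, equal to $|x|^\sigma$ on $B_{1/2}$ and to $1$ outside $B_1$. Its second differences are $O(|z|^\sigma)$, so $L\psi$ is bounded. Thus
$$J*\psi(0)<\infty,\qquad\int_{B_1}\psi^{1-p'}<\infty,\qquad A\big(1-\psi(\cdot/r)\big)\le Cr^{-\alpha}1_{B_r}\quad(r\le1).\tag{3.4}$$

**Lemma 3.4.** *Every finite set $E$ has $\gamma(E)=0$.*

*Proof.* For $E=\{0\}$, fix $r\le1$ and put $r_j=2^{-j}r$. Take
$$\phi=\frac1m\sum_{j=1}^m\psi(\cdot/r_j),\qquad f=\frac Cm\sum_{j=1}^mr_j^{-\alpha}1_{B_{r_j}}.$$
For $j<m$ we have $\phi\ge(m-j)/m$ on $B_{r_j}\setminus B_{r_{j+1}}$. On $B_{r_m}$ we have $\phi\ge\psi(\cdot/r_m)/m$. Since $r_j^\theta\le1$,
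$$\mathcal E(\phi)\le\frac Cm\Big(1+\sum_{i=1}^{m-1}i^{1-p'}\Big)\longrightarrow0\qquad(m\to\infty).$$
For general $E$, make this construction in disjoint balls around its points. ∎

## 4. Proof of Theorem 1

The implication (1)⇒(2) is trivial.

### 4.1. Proof that (3) implies (1)

By Lemma 3.2 and countable subadditivity, $C_{\alpha,p'}(K)=0$. Let $u$ be a solution in $\Omega\setminus K$. Let $F$ be the compact set of points of $K$ near which $u$ is not essentially bounded.

First, $u$ is a solution in $\Omega\setminus F$. Indeed, take $\varphi\in C_c^\infty(\Omega\setminus F)$ and cutoffs $\eta_j$ of $K$ tending to $0$ in $H^{\alpha,p'}$. Test the equation with $\varphi(1-\eta_j)$. In a neighbourhood of $\operatorname{supp}\varphi$ we have $u\in L^p$ and $L(\varphi\eta_j)\to0$ in $L^{p'}$. Outside it, $|L(\varphi\eta_j)|\le Cw\|\varphi\eta_j\|_1$. So we can pass to the limit.

By Kato's inequality, $L|u|+|u|^p\le0$ in $\Omega\setminus F$. Suppose $F\ne\emptyset$. Baire's theorem gives an open ball $B\Subset\Omega$ that meets $F$, with $F\cap\overline B\subset K^j$ for some $j$. By Lemmas 3.3 and 2.1, $u$ is locally bounded in $B$. This contradicts the definition of $F$. ∎

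### 4.2. Solutions generated by point masses

Let $E$ be finite. Suppose $v,z\in L^1$ are nonnegative and $Av+v^p\le Az+z^p$ off $E$. Kato's inequality gives $(v-z)_+\in\mathcal S(E)=\{0\}$, so $v\le z$. We call this *comparison*.

Let $\mathcal M(K)$ be the set of finitely supported nonnegative measures on $K$.

**Lemma 4.1.** *For each finitely supported $\nu\ge0$ there is a unique nonnegative $u[\nu]\in L^1$ that solves $Au+u^p=J*\nu$ off $\operatorname{supp}\nu$. The map $\nu\mapsto u[\nu]$ is monotone and subadditive, and $u[t\nu]\ge tu[\nu]$ for $0\le t\le1$. The function $t\mapsto\int u[t\nu]$ is continuous on $[0,\infty)$.*

*Proof.* Let $h_k=\min(J*\nu,k)$. For large $\Lambda$, the iteration $u\mapsto(A+\Lambda)^{-1}(h_k+\Lambda u-u^p)$, started at $0$, increases to a solution $u_k\le G*h_k$ of $Au_k+u_k^p=h_k$. The $u_k$ increase with $k$ by comparison. They are bounded in $L^1$ by Lemmas 3.3 and 3.4. Their limit is $u[\nu]$.

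Uniqueness and the three inequalities follow from comparison. The inequalities give continuity at $t>0$. Lemmas 3.3 and 3.4 give continuity at $t=0$. ∎

Put $\lambda[\nu]=u[\nu]\,dx+\nu$. Off $\operatorname{supp}\nu$ we have $A\nu=-J*\nu$, and hence
$$A\lambda[\nu]+u[\nu]^p=0.\tag{4.1}$$
So the atoms are part of the solution itself, and our aim is to eliminate them. Convergence of measures will mean convergence against bounded continuous functions.

**Lemma 4.2.** *Let $\nu_j\in\mathcal M(K_{\varepsilon_j})$ with $\varepsilon_j\to0$, and suppose $\sup_j\|\lambda[\nu_j]\|<\infty$. Then a subsequence of $\lambda[\nu_j]$ converges to a measure $\lambda=u\,dx+\nu$, where $\nu=\lambda|_K$ and $Au+u^p=J*\nu$ off $K$.*

*Proof.* Inequality (2.1) with $\eta=\chi(\cdot/R)$ gives $\int_{|x|>2R}u[\nu_j]\le CR^{-\alpha}$ for large $R$. So the sequence is tight. By Lemma 2.1 and interior compactness, a subsequence of $u[\nu_j]$ converges locally uniformly off $K$. Pass to the limit in (4.1). ∎

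**Lemma 4.3 (duality).** *For every compact $K$ and every $M>0$,*
$$\sup_{\nu\in\mathcal M(K)}\Big(\int u[\nu]-M\|\nu\|\Big)\ge c_p\gamma(K).$$

*Proof.* Let $X=\{0\le\phi\le1\}$, with the weak-$*$ topology of $L^\infty$. Let $Y$ be the convex set of triples $(v,h,\nu)$ with $0\le v\in C_c^\infty$, $\nu\in\mathcal M(K)$, $h\in L^1$ and $0\le h\le J*\nu$. Put
$$\mathcal F=\int v-\int\phi\,(Av+v^p-h)-M\|\nu\|.$$
If $J*\phi(x)>M$ at some $x\in K$, then $\sup_Y\mathcal F=\infty$. To see this, take $v=0$, $\nu=t\delta_x$ and $h=t\min(J(\cdot-x),k)$ with $k$ large, and let $t\to\infty$. Otherwise $\phi$ is admissible, and $\sup_Y\mathcal F\ge c_p\mathcal E(\phi)$ by (3.1). Minimax therefore gives
$$c_p\gamma(K)\le\sup_Y\Big(\int v-\int g-M\|\nu\|\Big),\qquad g=(Av+v^p-h)_+.$$

For a triple in $Y$, the bounded function $z=(v-u[\nu])_+$ satisfies $Az+z^p\le g$ off $\operatorname{supp}\nu$. Apply (2.1) with $\eta=\sum_{x\in\operatorname{supp}\nu}\chi((\cdot-x)/r)$. Since $\|A\eta\|_1\le Cr^{n-\alpha}\to0$ as $r\to0$, we get $\int z\le\int g$. Hence $\int v-\int g\le\int u[\nu]$. ∎

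Combining Lemma 4.3 for large $M$, the subadditivity of $u[\nu]$, and Lemma 3.3, we obtain
$$\gamma(K\cup K')\le C\big(\gamma(K)+\gamma(K')\big).\tag{4.2}$$

### 4.3. Eliminating the atoms

**Proposition 4.4.** *Suppose (3) fails. Then there are a compact set $F'\subset K$ with $|F'|=0$ and a nonzero $u\ge0$ in $L^1$ such that $Au+u^p=0$ off $F'$.*

*Proof.* **Case 1: some compact $F'\subset K$ has $0<\gamma(F')<\infty$.**

Fix $\phi$ admissible for $F'$ with finite energy. By Lemma 4.3 there are $\nu_j\in\mathcal M(F')$ with
$$\int u[\nu_j]\ge j\|\nu_j\|+\tfrac12c_p\gamma(F').$$
Lemma 3.3 then shows that $\|\nu_j\|\to0$ and that $\int u[\nu_j]+\int\phi\,u[\nu_j]^p$ is bounded. By Hölder's inequality,
$$\int_{F'_\delta}u[\nu_j]\le C\Big(\int_{F'_\delta}\phi^{1-p'}\Big)^{1/p'}.$$
By Lemma 3.2, $|F'|=0$ and the right side tends to $0$ with $\delta$. So the limit given by Lemma 4.2 has no mass on $F'$. Its total mass is at least $\frac12c_p\gamma(F')$, as required.

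**Case 2: $\gamma$ takes only the values $0$ and $\infty$ on compact subsets of $K$.**

Remove from $K$ every open ball $B$ for which $K\cap B$ is covered by countably many compact $\gamma$-null sets. Countably many such balls have the same union as all of them. Since (3) fails, the remaining compact set $F$ is nonempty. For every open ball $B$ that meets $F$, the set $F\cap\overline B$ is not $\gamma$-null, so $\gamma(F\cap\overline B)=\infty$.

*Claim. For each nonzero $\nu\in\mathcal M(F)$ there are $\nu_j\in\mathcal M(F)$, supported within distance $1/j$ of $\operatorname{supp}\nu$, such that $\|\nu_j\|\to0$ and $\lambda[\nu_j]\to\lambda[\nu]$.*

First let $\nu=m\delta_x$, and put $T=\|\lambda[\nu]\|$. Lemma 4.3 gives $\mu_j\in\mathcal M(F\cap\overline B(x,1/j))$ with $\int u[\mu_j]\ge j\|\mu_j\|+T$. By continuity, choose $t_j\in(0,1]$ so that $\nu_j=t_j\mu_j$ satisfies $\|\lambda[\nu_j]\|=T$. Then
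$$T\ge t_j\int u[\mu_j]\ge j\|\nu_j\|.$$
By Lemma 4.2 and comparison, every limit point of $\lambda[\nu_j]$ has the form $\lambda[m'\delta_x]$ and has mass $T$. The mass is strictly increasing in $m'$, so $m'=m$.

For $\nu=\sum_im_i\delta_{x_i}$, take such sequences $\nu_j^i$ for each atom and put $\nu_j=\sum_i\nu_j^i$. For each $i$,
$$\lambda[\nu_j^i]\le\lambda[\nu_j]\le\sum_l\lambda[\nu_j^l].$$
So every limit point has mass exactly $m_i$ at $x_i$. By Lemma 4.2 and uniqueness it equals $\lambda[\nu]$. This proves the Claim.

Start with $\nu^0\in\mathcal M(F)$ such that $1<\|\lambda[\nu^0]\|<2$. For $k\ge1$ we construct $\nu^k\in\mathcal M(F)$ and decreasing compact neighbourhoods $V_k\subset F_{1/k}$ of $\operatorname{supp}\nu^k$ with
$$1<\|\lambda[\nu^k]\|<2,\qquad|V_k|<2^{-k},\qquad\lambda[\nu^k](V_i)<2^{-i}\quad(1\le i\le k).$$
Apply the Claim to $\nu^{k-1}$, and let $\nu^k$ be a sufficiently late term of the resulting sequence. The conditions on the total mass and on the closed sets $V_1,\dots,V_{k-1}$ persist. Also $\|\nu^k\|<2^{-k}$, and $\operatorname{supp}\nu^k$ lies in the interiors of those sets. Any sufficiently small closed neighbourhood of $\operatorname{supp}\nu^k$ then serves as $V_k$.

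Let $F'=\bigcap_kV_k\subset F$, and apply Lemma 4.2 to $F'$ and $(\nu^k)$. The limit $\lambda$ has mass at least $1$, and $\lambda(F')\le\lambda(\operatorname{int}V_i)\le2^{-i}$ for every $i$. ∎

### 4.4. Proof that (2) implies (3)

Suppose (3) fails, and take $u$ and $F'$ from Proposition 4.4. It remains to replace $A$ by $L$.

Let $u_k=\min(u,k)$. For large $\Lambda$, iterate
$$z\mapsto(L+\Lambda)^{-1}\big(u_k+\Lambda z-(u_k+z)^p+u_k^p\big),$$
starting at $0$. The iterates increase. They are bounded by the constant supersolution $k^{1/p}$. They are also bounded by $Iu$, because $(L+\Lambda)^{-1}(u+\Lambda Iu)=Iu$. Their limit $z_k$ satisfies
$$Lz_k+(u_k+z_k)^p-u_k^p=u_k,\qquad0\le z_k\le Iu\in L^1(w).$$

By Lemma 2.1, $u$ is locally bounded off $F'$, and hence so is $Iu$. By interior compactness and dominated convergence, a subsequence of $z_k$ converges to some $z$, locally uniformly off $F'$ and in $L^1(w)$. The function $U=u+z$ solves $LU+U^p=0$ off $F'$, and $u\le U\le u+Iu$.

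If $U$ were a solution in $\mathbb R^n$, we would have $LU_\delta\le0$. But $U_\delta$ is nonnegative, nonzero and tends to $0$ at infinity, so $LU_\delta>0$ at its maximum. Hence (2) fails. This proves Theorem 1. ∎

We record a consequence of Proposition 4.4 and §4.1:
$$\mathcal S(K)=\{0\}\ \Longrightarrow\ K\text{ is removable}.\tag{4.3}$$

## 5. Proofs of Theorem 2 and Corollary 3

Theorem 2(a) follows from Theorem 1 and Lemma 3.2. The standard facts on dimensions used below are in [Fal, Ch. 2].

### 5.1. Proof of Theorem 2(b)

Choose $P\in(\theta,\beta)$ with $P>\dim_PK$ and $H(P)>\dim_HK$. Then $K$ is a countable union of compact sets of upper box dimension less than $P$. By Theorem 1 we may treat these separately, so assume $|K_\delta|\le C\delta^{n-P}$ for $\delta\le1$. Let $u\in\mathcal S(K)$. By (4.3) it suffices to show that $u=0$.

**Step 1: higher integrability.** Put $t(\delta)=\int_{K_\delta}u$. A $(\delta/4)$-cutoff $\eta$ satisfies $A\eta\le C\delta^{-\alpha}1_{K_\delta}$. So (2.1) gives
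$$\int_{K_\delta^c}u^p\le C\delta^{-\alpha}t(\delta).$$
By Hölder's inequality, $t(2\delta)-t(\delta)\le Ct(\delta)^{1/p}\delta^{(\beta-P)/p'}$. Therefore
$$t(2\delta)^{1/p'}-t(\delta)^{1/p'}\le C\delta^{(\beta-P)/p'}.$$
Since $t(0+)=0$, dyadic summation gives $t(\delta)\le C\delta^{\beta-P}$. Hence $\int_{K_\delta^c}u^p\le C\delta^{\theta-P}$. For $1<q<p$, Hölder's inequality now gives
$$\int_{K_{2\delta}\setminus K_\delta}u^q\le C\delta^{n-P-aq}.$$
So $u\in L^q(K_1)$ whenever $1<q<(n-P)/a$. Note that $1<(n-P)/a<p$.

**Step 2: a cutoff with two scales.** As $q\uparrow(n-P)/a$, the number $h=n\theta/(\theta+\alpha q')$ increases to $H(P)<\theta$. Fix $q$ with $h>\dim_HK$.

Cover $K$ by finitely many open balls $B(x_i,r_i)$, centred on $K$, with $\sum r_i^h<\varepsilon$. Put $R_i=r_i^{h/\theta}$. For small $\varepsilon$ we have $4r_i\le R_i\le1$. Define
$$\eta_i=1-\psi\Big(\frac{\cdot-x_i}{R_i}\Big)\Big(1-\chi\Big(\frac{\cdot-x_i}{r_i}\Big)\Big).$$
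The term containing $\chi$ is $(r_i/R_i)^\sigma$ times a copy of $|x|^\sigma\chi(x)$ at scale $r_i$. Since $\sigma>\alpha$, we have $|A\eta_i|\le CR_i^{-\alpha}$. Also $A\eta_i\le0$ outside $B(x_i,R_i)$.

Let $\eta=\max_i\eta_i$. Repeated use of Kato's inequality gives a partition $(E_i)$ of $\mathbb R^n$, with $\eta=\eta_i$ on $E_i$, such that
$$A\eta\le C\sum_iR_i^{-\alpha}1_{E_i\cap B(x_i,R_i)}.$$
Apply (2.1) to mollifications of $\eta$ and pass to the limit. This gives
$$\int u\le\sum_i\int_{E_i\cap B(x_i,R_i)}\big(CR_i^{-\alpha}u-(1-\eta_i)u^p\big).$$
Outside $B(x_i,2r_i)$ use Young's inequality and (3.4). Inside it use Hölder's inequality. We obtain
$$\int u\le C\sum_iR_i^\theta+C\|u\|_{L^q(K_1)}\Big(\sum_iR_i^{-\alpha q'}r_i^n\Big)^{1/q'}.$$
Both sums equal $\sum r_i^h<\varepsilon$. Hence $u=0$. ∎

### 5.2. Proof of Theorem 2(c)

Put $R=\sqrt n+1$ and $B=B_{4R}$.

**Lemma 5.1.** *Let $\omega$ be a smooth probability density supported in $\overline B_R$, with $\|I\omega\|_{L^p(B)}\le C_0$. Suppose $0\le\phi\le1$, $f\ge0$, $-L\phi\le f$ and $\int f^{p'}\phi^{1-p'}<\infty$. Then, with $c=c(n,\alpha,p,C_0)>0$,*
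$$\int\phi\,\omega\ge c\int_{B^c}\phi(x)|x|^{-n-\alpha}dx-\int_Bf^{p'}\phi^{1-p'}.$$

*Proof.* Let $V=I\omega$, and let $b$ be the value of the Riesz kernel at distance $3R$. Then $V\le b$ off $B$, and $V\ge b+c$ on $B_R$. Put
$$v=\big(t(V-b)-t^pI(V^p1_B)\big)_+.$$
This function is supported in $\overline B$, and $\int v\ge ct-Ct^p$. Fix $t\in(0,1)$ so small that this lower bound is positive.

By Kato's inequality and $v\le tV$, the distribution $\omega-Lv-v^p$ is a nonnegative measure. Off $\overline B$ it equals $J*v$, which is at least $c|x|^{-n-\alpha}$. Mollifying gives
$$\omega_\delta\ge Lv_\delta+v_\delta^p+c\,(|x|^{-n-\alpha}1_{B^c})_\delta.$$
Integrate against $\phi$ and use
$$\int\phi(Lv_\delta+v_\delta^p)\ge\int(\phi v_\delta^p-fv_\delta)\ge-\int_{B_{4R+\delta}}f^{p'}\phi^{1-p'}.$$
Then let $\delta\to0$. ∎

**Digit sets.** Let $g$ be continuous and piecewise linear on $[0,\infty)$, with $g(0)=0$ and slopes in $[0,n]$. Put
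$$\Sigma=\{j\ge1:\lfloor g(j)/n\rfloor>\lfloor g(j-1)/n\rfloor\},\qquad K=\Big\{\sum_{j\in\Sigma}2^{-j}e_j:\ e_j\in\{0,1\}^n\Big\}.$$
Let $\mu$ be the measure on $K$ given by independent uniform digits.

For each $k$, the set $K$ is a union of $N_k\asymp2^{g(k)}$ translates of one set. These pieces lie in distinct closed dyadic cubes $Q$ of side $2^{-k}$. Correspondingly $\mu=N_k^{-1}\sum_Q\mu_Q$, where the probability measures $\mu_Q$ satisfy
$$\mu_Q(B(x,2^{-j}))\le C2^{g(k)-g(j)}\qquad(j\ge k).$$
For $x\in K$ we have $\mu(B(x,2^{-j}))\asymp2^{-g(j)}$. Hence $\dim_HK=\liminf g(j)/j$ and $\dim_PK=\limsup g(j)/j$.

**Choice of $g$.** Take numbers $h_i<\theta$ that decrease strictly to $H(P)$. Start with $k_1=0$. Given an integer $k=k_i$ with $g(k)=Pk$, and a large integer $m=m_i$, continue $g$ as follows:

1. with slope $P$ on $[k,k+m]$;
2. with slope $0$ until $g(t)=h_it$;
3. with slope $n$ until $g(t)=Pt$;
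4. with slope $P$ up to the next integer, which we call $k_{i+1}$.

Then $\dim_PK=P$ and $\dim_HK=H(P)$. Put $l=k+\lfloor Pm/\theta\rfloor$. For fixed $k$, as $m\to\infty$,
$$l-k\sim\frac{Pm}{\theta},\qquad k_{i+1}-k\sim\frac{Pm\,(n-h_i)}{h_i\,(n-P)}.$$
Since $H(P)<h_i<\theta<P$, it follows that
$$k_{i+1}-l\to\infty,\qquad\alpha(l-k)-(\beta-P)(k_{i+1}-k)\to\infty.\tag{5.1}$$

**A uniform potential bound.** Fix a smooth probability density $\kappa$ supported in $\{\frac12\le|x|\le1\}$. For a cube $Q$ of side $2^{-k}$, take $\mu_Q*\big(2^{ln}\kappa(2^l\,\cdot)\big)$ and rescale it so that $Q$ becomes $[0,1]^n$. Call the resulting probability density $\omega$.

Let $M_j=\sup_x\omega(B(x,2^{-j}))$. Then $\|\omega(B(\cdot,2^{-j}))\|_p^p\le C2^{-jn}M_j^{p-1}$. A dyadic decomposition of the Riesz kernel gives
$$\|I\omega\|_{L^p(B)}\le C+C\sum_{j\ge0}(2^{j\theta}M_j)^{1/p'}.$$
The quantity $2^{j\theta}M_j$ is at most

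* $C2^{-(P-\theta)j}$ for $j\le m$,
* $C2^{-\theta(l-k-j)}$ for $m\le j\le l-k$,
* $C2^{-(n-\theta)(j-l+k)}$ for $j\ge l-k$.

So Lemma 5.1 applies with $C_0=C_0(n,\alpha,p,P)$.

**The recursion.** Let $\phi$ be admissible for $K$. Suppose $f\geq0$, $A(1-\phi)\le f$ and $e=\int f^{p'}\phi^{1-p'}<\infty$. Then $-L\phi\le f$. The function
$$s(r)=\int\!\!\int_{|y-x|\ge r}\phi(y)|x-y|^{-n-\alpha}\,dy\,d\mu(x)$$
is nonincreasing, and it is bounded by admissibility.

Apply Lemma 5.1 on each rescaled cube $Q$. Rescaling multiplies the energy by $2^{k\theta}$, and the balls corresponding to $B$ have bounded overlap. Averaging over $Q$ gives
$$C2^{-l\alpha}s(2^{-l-1})\ge c\,2^{-k\alpha}s(5R2^{-k})-C2^{k(\theta-P)}e.$$
Put $y_i=2^{-(\beta-P)k_i}s(5R2^{-k_i})$. By (5.1), for large $m_i$ we have $5R2^{-k_{i+1}}\le2^{-l-1}$. Then
$$y_{i+1}\ge c\,2^{\alpha(l-k)-(\beta-P)(k_{i+1}-k)}\,(y_i-C_1e).$$
The constants depend only on $n,\alpha,p,P$. By (5.1) we can choose each $m_i$, independently of $\phi$, so that the factor in front is at least $2$.

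By (3.2), $\|1-\phi\|_{p'}^{p'}\le e$. So for sufficiently small $e$ we have $y_1\ge c_0\ge2C_1e$, where $c_0>0$ is a fixed constant. By induction, $y_i\ge c_0$ for all $i$. This contradicts the boundedness of $s$. Hence $\gamma(K)>0$.

If $K$ were removable, Theorem 1 and Baire's theorem would show that one of its pieces, at some level $k$, is $\gamma$-null. Since $K$ is a finite union of translates of that piece, (4.2) would give $\gamma(K)=0$. So $K$ is not removable. ∎

### 5.3. Proof of Corollary 3

Hausdorff contents of positive dimension and $C_{\alpha,p'}$ are outer regular, hence upper semicontinuous on compact sets. They vanish on finite sets, which are dense. So their null sets form dense $G_\delta$ families. On the other hand, the generic compact set has packing dimension $n>\beta$ [FW]. By Theorem 2(a) it is not removable.

By Theorem 1, the removable sets form a $\sigma$-ideal of compact sets. The Kechris–Louveau–Woodin dichotomy [Ke, Theorem 33.3] implies that every Borel $\sigma$-ideal of compact sets is a $G_\delta$. Ours is dense, since it contains the finite sets, and it is meagre. So it is not a $G_\delta$, and therefore not Borel. ∎

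## 6. Proof of Theorem 4

Choose $d$ with $\dim_AK<d<\beta$. Then $|K_{\delta r}\cap B(x,r)|\le C\delta^{n-d}r^n$ for all $x$, all $r>0$ and all $\delta\le1$. This bound is invariant under translations and dilations of $K$. It implies $\int_{K_\delta}w\le C\delta^{n-d}$.

**Step 1: the universal bound.** Let $0\le u\in L^1(w)$ satisfy $Lu+u^p\le0$ off $K$, and put $T=\int uw$. For a $(\delta/4)$-cutoff $\zeta$, let $\varphi=(1-\zeta)w\,\chi(\cdot/R)$ with $R\ge1$. Taylor's formula and $w*w\le Cw$ give $|L\varphi|\le C\delta^{-\alpha}w$. Testing with $\varphi$ and letting $R\to\infty$, we get
$$\int_{K_\delta^c}u^pw\le C\delta^{-\alpha}T.$$
Apply Hölder's inequality on $K_1^c$ and on the dyadic shells $K_{2\delta}\setminus K_\delta$. This gives
$$T\le CT^{1/p}\sum_{j\ge0}2^{-j(\beta-d)/p'},$$
so $T\le C$. The same bound holds for $r^au(x+r\,\cdot)$. Therefore
$$\int_{B(x,r)}u\le Cr^\beta\qquad\text{for all }x\text{ and }r.\tag{6.1}$$
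Now take $r=\operatorname{dist}(x,K)$ and apply Lemma 2.1 to the rescaled function on $B_{1/2}$. This gives $u(x)\le Cr^{-a}$. For a signed solution, apply the result to its absolute value.

**Step 2: removability.** Necessity of zero capacity is Theorem 2(a). Suppose $C_{\alpha,p'}(K)=0$ and let $u\in\mathcal S(K)$, so that (6.1) holds. For a cutoff $\eta$ of $K$, put
$$\xi=1-\eta,\qquad k=2p',\qquad\Gamma_m(x)=\int|\eta(x)-\eta(y)|^mJ(x-y)\,dy.$$
Taylor's formula for $t^k$ gives
$$-L\xi^k\le C\xi^{k-2}(|L\eta|+\Gamma_2)+C\Gamma_k.$$
By mollification, (2.1) applies to the $C^2$ function $1-\xi^k$. Since $(k-2)p=k$, Young's inequality yields
$$\int u\le k\int u\eta+C\int(|L\eta|+\Gamma_2)^{p'}+C\int u\,\Gamma_k.\tag{6.2}$$

Let $\eta\to0$ in $H^{\alpha,p'}$. The first term tends to $0$ by dominated convergence. So does the second, because $\Gamma_2=2\eta L\eta-L(\eta^2)$ and $\|\eta^2\|_{H^{\alpha,p'}}\le C\|\eta\|_\infty\|\eta\|_{H^{\alpha,p'}}$ by [KP].

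For the third term, take the Littlewood–Paley decomposition $\eta=\sum_{j\ge0}\Delta_j\eta$. We have $\Delta_j\eta=\Delta_j\eta*\Psi_j$, where $\Psi_j=2^{jn}\Psi(2^j\,\cdot)$ for a fixed Schwartz function $\Psi$. Put $\Psi_{j,z}=\Psi_j(\cdot+z)-\Psi_j$ and $\tau=\min(1,2^j|z|)$. Then $\|\Psi_{j,z}\|_1\le C\tau$, and (6.1) gives
$$\sup_y\int u(x)|\Psi_{j,z}(x-y)|\,dx\le C2^{ja}\tau.$$
By Hölder's inequality,
$$\|\Delta_j\eta(\cdot+z)-\Delta_j\eta\|_{L^k(u\,dx)}\le C\tau\,2^{ja/k}\|\Delta_j\eta\|_k.$$
Put $b_j=2^{j\alpha p'/k}\|\Delta_j\eta\|_k$. Sum in $j$ and integrate over the shells $|z|\asymp2^{-i}$. Since $a+\alpha=\alpha p'$ and $0<\alpha/k<1$, Young's inequality for sequences gives
$$\int u\,\Gamma_k\le C\sum_{i\in\mathbb Z}\Big(\sum_j2^{(i-j)\alpha/k}\min(1,2^{j-i})\,b_j\Big)^k\le C\sum_jb_j^k.$$

Finally let $S=\sup_j2^{j\alpha}|\Delta_j\eta|$, so that $\|S\|_{p'}\le C\|\eta\|_{H^{\alpha,p'}}$. We have $|\Delta_j\eta|\le\min(C,2^{-j\alpha}S)$. Summing two geometric series gives $\sum_j2^{j\alpha p'}|\Delta_j\eta|^{2p'}\le CS^{p'}$. Hence
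$$\int u\,\Gamma_k\le C\|\eta\|_{H^{\alpha,p'}}^{p'}\to0.$$
By (6.2), $u=0$. By (4.3), $K$ is removable. ∎

## 7. Proof of Theorem 5

Let $\Pi$ be the Poisson kernel of $-\Delta+\varepsilon$ in $D$ with pole at $0$. It is smooth on $\overline D\setminus\{0\}$ and satisfies $0\le\Pi(x)\le C\operatorname{dist}(x,\partial D)|x|^{-N}$. So $g=-\partial_{\mathbf n}\Pi$ satisfies $0\le g\le C|x|^{-N}$ on $\partial D\setminus\{0\}$.

Choose smooth functions $g_k\ge0$ that increase to $g$ and equal $g$ outside $B_{1/k}$. Convex minimization gives solutions of
$$-\Delta v_k+\varepsilon v_k=0\ \text{ in }D,\qquad\partial_{\mathbf n}v_k+|v_k|^{p-1}v_k=g_k\ \text{ on }\partial D.$$
By the maximum principle each $v_k$ is nonnegative and bounded, and the sequence increases. By elliptic regularity, $v_k\in C^1(\overline D)$.

Since $p>N/(N-1)$, we can fix $s$ with $1<s<\min\{2,(N-1)(p-1)\}$. Let $Z$ solve $-\Delta Z+\varepsilon Z=0$ in $D$ with boundary values $|x|^s$. Schauder theory gives $Z\in C^{1,s-1}(\overline D)$. Both $g|x|^s$ and $|x|^{-s/(p-1)}$ are integrable on $\partial D$. Green's formula and Hölder's inequality therefore give
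$$\int_{\partial D}v_k^p|x|^s=\int_{\partial D}g_k|x|^s-\int_{\partial D}v_k\,\partial_{\mathbf n}Z\le C+C\int_{\partial D}v_k\le C+C\Big(\int_{\partial D}v_k^p|x|^s\Big)^{1/p}.$$
So $v_k$ is bounded in $L^1(\partial D)$, and hence in $L^1(D)$.

The $v_k$ are nonnegative and subharmonic, with $\partial_{\mathbf n}v_k\le g$. Moser's estimate bounds them uniformly on compact subsets of $\overline D\setminus\{0\}$. The local Hölder and Schauder estimates for the Neumann problem then give convergence in $C^1$ on such subsets. The limit $v\ge0$ satisfies $-\Delta v+\varepsilon v=0$ in $D$ and $\partial_{\mathbf n}v+v^p=g$ on $\partial D\setminus\{0\}$.

Since $\Pi=0$ on $\partial D\setminus\{0\}$, the function $u=\Pi+v$ solves (1.2). ∎

## References

[AH] D. R. Adams, L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.

[AGHW] W. Ao, M. d. M. González, A. Hyder, J. Wei, Removability of singularities and superharmonicity for some fractional Laplacian equations, arXiv:2001.11683.

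[BP] P. Baras, M. Pierre, Singularités éliminables pour des équations semi-linéaires, *Ann. Inst. Fourier* 34 (1984), 185–206.

[BoV] Y. O. Boukarabila, L. Véron, Nonlinear boundary value problems relative to harmonic functions, arXiv:2003.00871.

[BrV] H. Brezis, L. Véron, Removable singularities for some nonlinear elliptic equations, *Arch. Rational Mech. Anal.* 75 (1980), 1–6.

[CFQ] H. Chen, P. Felmer, A. Quaas, Self-generated interior blow-up solutions in fractional elliptic equation with absorption, arXiv:1311.6607.

[CV1] H. Chen, L. Véron, Semilinear fractional elliptic equations involving measures, *J. Differential Equations* 257 (2014); arXiv:1305.0945.

[CV2] H. Chen, L. Véron, Singularities of fractional Emden's equations via Caffarelli–Silvestre extension, *J. Differential Equations* (2023); arXiv:2206.04353.

[Fal] K. Falconer, *Techniques in Fractal Geometry*, Wiley, 1997.

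[Fan] K. Fan, Minimax theorems, *Proc. Nat. Acad. Sci. USA* 39 (1953), 42–47.

[FW] D.-J. Feng, J. Wu, Category and dimension of compact subsets of $\mathbb R^n$, *Chinese Sci. Bull.* 42 (1997).

[IN] O. Ivrii, A. Nicolau, Beurling–Carleson sets, inner functions and a semi-linear equation, arXiv:2210.01270.

[KP] T. Kato, G. Ponce, Commutator estimates and the Euler and Navier–Stokes equations, *Comm. Pure Appl. Math.* 41 (1988), 891–907.

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[RS] X. Ros-Oton, J. Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary, *J. Math. Pures Appl.* 101 (2014), 275–302.
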